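\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ph}{\varphi}
\newcommand{\ord}{\operatorname{ord}}

\title{Generic projections are semi-log canonical exactly up to dimension
sixteen\thanks{MSC2020: 14B05, 14N05, 14J17, 58K40}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Doherty showed in~\cite{Do} that the hypersurface obtained by generic
projection of a smooth $n$-dimensional variety is semi-log canonical, or
equivalently Du Bois, for $n\leq 5$, and that this can fail for $n\geq 30$. We
close the gap: for sufficiently ample embeddings the property holds if and only
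if $n\leq 16$. We write down explicitly a singularity that destroys it in
dimension $17$.
\end{abstract}

\section{Introduction}

A generic linear projection maps a smooth complex projective variety $X$ of
dimension $n$ birationally onto a hypersurface $Y\subset\PP^{n+1}$. The
singularities of $Y$ are always seminormal~\cite{GT}. Starting from the normal
forms of Roberts~\cite{Ro}, Doherty~\cite{Do} proved much more for $n\leq 5$:
after a Veronese re-embedding of $X$, they are Du Bois and semi-log canonical.
(See~\cite{DM} for an analogue in positive characteristic.) On the other hand,
$Y$ can have points of exponentially large multiplicity
(\cite[7.2.17]{La}, see also~\cite{BE}), and from these Doherty obtained
counterexamples for $n\geq 30$.

This leaves the question of where the change takes place. As far as we know it
has remained open for $6\leq n\leq 29$. We answer it completely. (The terms are
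explained in the next section.)

\begin{thm}\label{main}
For every $n$ there is an $m_0$ with the following property. Let
$X\subset\PP^r$ be a smooth complex projective variety of dimension $n$,
re-embedded by the Veronese map of degree $m\geq m_0$, and let
$Y\subset\PP^{n+1}$ be its generic projection.
\begin{enumerate}
\item If $n\leq 16$, then $Y$ is semi-log canonical and Du Bois.
\item If $n\geq 17$, then $Y$ is neither. The set where these properties fail
has dimension exactly $n-17$.
\end{enumerate}
For $n\leq 14$ the first statement holds without re-embedding.
\end{thm}

Our point of view has a parallel in differential topology. Sz\H ucs~\cite{Sz} related
the multiple points of an immersion into $N\times\mathbb{R}$ to the
singularities of its projection to $N$. Lippner~\cite{Li} made the relation
explicit by comparing the heights of the sheets over a point of $N$ and
following these sheets until they collide. His local computation reduces to
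polynomials in one variable.

A similar picture appears here. A germ of codimension one
consists of an equidimensional projection and a height function, and the
equation of its image is the product of the heights over the sheets of the
projection. So the singularities of the image depend on how fast the sheets
collide. In dimension $17$ we find nine sheets that collide along a line, as
the roots of one polynomial, slightly too fast. In lower dimensions every germ
that occurs is weighted homogeneous, and the speed can be read off from the
weights.

\section{Definitions and notation}

All germs are holomorphic. We write $\OO$ for the ring of function germs on
$(\C^e,0)$ and $\mm$ for its maximal ideal.

\begin{dfn}
A holomorphic function $G$ on a manifold is \textit{log canonical} (lc) at a
point if $|G|^{-2s}$ is integrable near that point for every $0<s<1$.
\end{dfn}

A reduced hypersurface $\{G=0\}$ is semi-log canonical if and only if $G$ is
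lc~\cite{Ka}, and this is also equivalent to its being Du Bois
\cite[Corollary~6.6]{KS}. So from now on we only speak of log canonicity. We
need three standard facts.
\begin{enumerate}
\item[(L1)] If the restriction of $G$ to a submanifold is lc at a point, then
so is $G$ \cite[Proposition~2.2]{DK}.
\item[(L2)] If a divisor on the total space of a smooth morphism of smooth
varieties is lc, then so is its restriction to a general fibre
\cite[Theorem~9.5.35]{La}.
\item[(L3)] Give positive weights to local coordinates. If $G$ is lc at the
origin, then its weighted order is at most the sum of the weights
\cite[Proposition~8.13]{Ko}.
\end{enumerate}

\begin{dfn}
Let $\ph=(\ph_1,\dots,\ph_{e+1}):(\C^e,0)\to(\C^{e+1},0)$ be a germ, $I$ the
ideal of its components and $A=\OO/I$. It is \textit{finite} if
$\dim A<\infty$. In this case we put
\[ T^1(\ph)=\operatorname{coker}(d\ph:A^e\to A^{e+1}),\qquad
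\tau(\ph)=\dim T^1(\ph). \]
A deformation $\Phi(x,u)$ of $\ph$, with $u$ in a smooth germ $(S,0)$, is
\textit{versal} if the derivatives $\partial\Phi/\partial u_i$ at $u=0$ span
$T^1(\ph)$.
\end{dfn}

We recall some facts on contact equivalence (see \cite{MN,Wa}). Two finite
germs between the same spaces are contact equivalent if and only if their
algebras are isomorphic. A germ of corank $e$ is equivalent to the product of
an identity map and a germ in $e$ variables with components in $\mm^2$, which
we call its \textit{core}. Passing to the core changes neither $A$ nor $T^1$.
In any jet space the contact class of $\ph$ has codimension at most
$\tau(\ph)-1$.

Every deformation is induced from a versal one, up to contact equivalence.
Versality is open: if $\Phi$ is versal, $u$ is small and $x_1,\dots,x_l$ are
the zeros of $\Phi_u=\Phi(\cdot,u)$ near $0$, then the natural map
\begin{equation}\label{ks}
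T_uS\longrightarrow\bigoplus_{i=1}^l T^1(\Phi_u,x_i)
\end{equation}
is onto.

\begin{dfn}
Let $\Phi$ be a deformation of a finite germ $\ph$. After a linear change in
the target we can write $\Phi=(F,H)$, where $F$ has $e$ components and
$F(\cdot,0)$ has an isolated zero. We call $F$ the \textit{projection} and $H$
the \textit{height}. The ring of $\{F=0\}$ is a finite free $\OO_S$-module, and
the \textit{resultant} $G_\Phi$ is the determinant of multiplication by $H$ on
it. Thus
\begin{equation}\label{product}
G_\Phi(u)=\prod_{F(x,u)=0}H(x,u),
\end{equation}
where the zeros near $0$ are taken with multiplicity.
\end{dfn}

The resultant generates the zeroth Fitting ideal of the $\OO_S$-module
$\OO_{\{\Phi=0\}}$. Hence, up to a unit, it is independent of the choices, is a
contact invariant and commutes with base change. If $f$ is a finite and
generically injective germ and $\Phi(x,y)=f(x)-y$, then $G_\Phi$ is a reduced
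equation of the image of $f$.

\begin{dfn}
A finite germ is \textit{lc} if the resultant of a versal deformation is lc at
$0$.
\end{dfn}

This depends only on the contact class of the core.

\begin{rem}\label{induced}
If $G_\Phi$ is lc at $0$ for some deformation $\Phi$ of $\ph$, then $\ph$ is
lc. Indeed, apply (L1) to the graph of the map that induces $\Phi$ from a
versal deformation.
\end{rem}

\begin{rem}\label{multi}
Suppose that a family $\Phi$ has finitely many zeros $x_1,\dots,x_l$ over $u$
and that (\ref{ks}) is onto. Then $S$ maps submersively to the product of the
minimal versal bases of the germs $(\Phi_u,x_i)$. So their resultants are
functions of disjoint sets of coordinates. By Fubini's theorem, if all these
germs are lc, then the product of the resultants is lc at $u$.
\end{rem}

\begin{dfn}
Let $\ph$ be finite and weighted homogeneous: the variables have positive
integer weights $w_1,\dots,w_e$, and $\ph_j$ has degree $d_j$. (A zero
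component may be given any positive degree.) Let $b$ run through the degrees of
a homogeneous basis of $A$, and put $P(s)=\sum_b\max(s-b,0)$. The
\textit{margin} of $\ph$ is
\[ \kappa=\sum_{j=1}^{e+1}P(d_j)-\sum_{i=1}^eP(w_i)-D,\qquad\text{where}\quad
D=\frac{d_1\cdots d_{e+1}}{w_1\cdots w_e}. \]
\end{dfn}

\section{Proof of the theorem}

\subsection{Preparations}

Fix $n$, and let $J^k$ be the space of $k$-jets of germs
$(\C^n,0)\to(\C^{n+1},0)$. We shall deduce the theorem from the following local
statement.

\begin{lem}\label{mainlemma}
For large $k$ there is a closed algebraic contact invariant set $B\subset J^k$
of codimension at least $17$ such that every germ with jet outside $B$
satisfies $\mm^k\subset I$ and is lc. If $n\geq 3$, then $B$ contains a contact
class of codimension $17$ whose germs are finite and not lc.
\end{lem}

Assume this for the moment, and let $m\geq m_0=(n+1)\binom{n+k}{k}$. Let $V$ be
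the space of forms of degree $m$ restricted to $X$. It generates $k$-jets, and
it maps onto the ring of any subscheme of length at most $m+1$. Let
$U\subset V^{n+2}$ be the set of tuples $\sigma=(\sigma_0,\dots,\sigma_{n+1})$
with no common zero on $X$. They define finite maps $f_\sigma:X\to\PP^{n+1}$,
and a general $f_\sigma$ is the generic projection of the theorem. The images
$(f_\sigma)_*X$ form a divisor $\mathcal{Y}$ on $\PP^{n+1}\times U$, whose
local equation is the product of the resultants at the points of a fibre.

For $n+2$ distinct points to have the same image is $(n+1)^2$ conditions on
$\sigma$, and the points depend on only $n(n+2)$ parameters. So after shrinking
$U$ all fibres have at most $n+1$ points. Let $\mathcal{B}$ be the closed set
of pairs $(f_\sigma(x),\sigma)$ such that the $k$-jet of $f_\sigma$ at $x$ lies
in $B$. Since $V$ generates $k$-jets, the fibre of $\mathcal{B}$ over a general
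$\sigma$ has dimension at most $n-17$.

If $(y,\sigma)\notin\mathcal{B}$, then $Z=f_\sigma^{-1}(y)$ has length at most
$m_0$. In a chart $\sigma_0\neq0$ its equations are
$\sigma_j/\sigma_0-y_j$, and by varying $\sigma_1,\dots,\sigma_{n+1}$ we obtain
every element of $\OO_Z^{n+1}$. Thus (\ref{ks}) is onto for the base
$\PP^{n+1}\times U$, and $\mathcal{Y}$ is lc at $(y,\sigma)$ by
Remark~\ref{multi}. By (L2), a general $Y$ is lc outside a set of dimension at
most $n-17$. This proves part~1 and the upper bound in part~2.

Now let $n\geq17$. Let $E$ be the direct sum of $n+2$ copies of the bundle of
$k$-jets of sections of $\OO_X(m)$. It is a quotient of a sum of copies of
$\OO_X(m-k)$, so it is ample. The jets of tuples that define a map germ in the
contact class of Lemma~\ref{mainlemma} form a locally closed cone $C\subset E$
of codimension $17$, locally trivial over $X$. Restrict everything to a
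$17$-dimensional subvariety of $X$. There the closure $\bar C$ has dimension
equal to the rank of $E$.

By the theorem of Fulton and Lazarsfeld~\cite{FL}, a closed cone of this
dimension in an ample bundle has positive intersection number with the zero
section. Hence it meets every section. The jet of a general $\sigma$ misses the
smaller set $\bar C\setminus C$, so it meets $C$. Over all of $X$ it is
transverse to $C$, and therefore meets it in dimension $n-17$. At the images of
these points one branch of $Y$ is not lc, by Remark~\ref{induced}, and so
neither is $Y$. This proves part~2.

Finally, for $n\leq14$ the generic projection $f$ of any smooth variety is
stable, by Mather's theorem~\cite{Ma}. This means that (\ref{ks}) is onto for
$\Phi=f(x)-y$ at every point $y$ of the target. All germs of $f$ then have
$\tau\leq n+1\leq15$, so their contact classes are too large to lie in $B$.
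Remark~\ref{multi} shows that $Y$ is lc.

It remains to prove Lemma~\ref{mainlemma}. The proof has two ingredients. One
is an induction that passes from a weighted homogeneous germ to the simpler
multigerms into which it splits. The other is a list of normal forms together
with one example. We give the induction first and leave the list and the
example to section~\ref{computations}.

\subsection{Proof of Lemma~\ref{mainlemma}}

The inductive step is the following variant of the usual criterion for a
weighted cone to be lc. It allows weights of both signs.

\begin{lem}\label{flow}
Let $\C^*$ act on $\C^\tau$ with weights $\nu_1,\dots,\nu_\tau$, at least one
of them positive. Let $G$ be a convergent power series all of whose monomials
have weight $D>0$. Suppose that $G$ is lc at every point near $0$ outside the
fixed subspace. If some $\nu_i$ is negative, or if $\sum\nu_i\geq D$, then $G$
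is lc at $0$.
\end{lem}

\begin{proof}
It is enough to consider those $s<1$ for which $\eta=\sum\nu_i-sD$ is not zero.
Suppose first that $\eta>0$. On a small closed polydisc $\Delta$ of radius
$\varepsilon$ put
\[ \rho(u)=\max_{\nu_i>0}\,(|u_i|/\varepsilon)^{1/\nu_i},\qquad
\Delta_j=\{u\in\Delta:2^{-j-1}\leq\rho(u)\leq2^{-j}\}. \]
The sets $\Delta_j$, $j\geq0$, cover $\Delta$ up to measure zero. The element
$2^j\in\C^*$ maps $\Delta_j$ into $\Delta_0$, so
\[ \int_{\Delta_j}|G|^{-2s}\leq2^{-2j\eta}\int_{\Delta_0}|G|^{-2s}. \]
The last integral is finite, since $\Delta_0$ is compact and misses the fixed
subspace. Summing over $j$ we see that $|G|^{-2s}$ is integrable on $\Delta$.

If $\eta<0$, then $\sum\nu_i<D$, so some weight is negative. Inverting the
action changes the sign of $\eta$, and the same argument applies.
\end{proof}

Take $k$ and $B$ from Theorem~\ref{list} in section~\ref{computations}. We show
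by induction on $\tau$ that every germ with jet outside $B$ is lc. For an
immersion the resultant is a coordinate function. In all other cases we may
assume that the core $\ph$ is weighted homogeneous with $\kappa\geq0$.

Choose a basis $g_1,\dots,g_\tau$ of $T^1(\ph)$ that consists of vectors with a
single monomial entry and contains the $e+1$ constant vectors. If the entry of
$g_i$ has degree $b$ and stands in place $j$, give $u_i$ the weight
$\nu_i=d_j-b$. Then the versal deformation $\Phi=\ph+\sum u_ig_i$ is weighted
homogeneous. The ideal $(G_\Phi)$ is invariant under the circle subgroup of
$\C^*$, so it has a generator $G$ all of whose monomials have the same weight.

To find this weight, take $\gamma\in\C^{e+1}$ outside the image of $\ph$ and
restrict to the one-parameter family $\ph_j(x)-\gamma_jt^{d_j}$. The weight of
$G$ is its order in $t$ along this family. By base change this order is the
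colength of the ideal generated by these $e+1$ functions of $(x,t)$. By the
weighted B\'ezout theorem it equals $D$.

Next let $u$ be near $0$ and not fixed by $\C^*$. Euler's relation reads
\[ \sum_i\nu_iu_i\frac{\partial\Phi}{\partial u_i}
=(d_1\Phi_1,\dots,d_{e+1}\Phi_{e+1})
-\sum_iw_ix_i\frac{\partial\Phi}{\partial x_i}. \]
It shows that the nonzero vector $(\nu_iu_i)$ lies in the kernel of the
surjection (\ref{ks}). Hence the germs of $\Phi_u$ at its zeros have Tjurina
number $\tau(\Phi_u,x_i)<\tau$. Regarded as germs in $n$ variables they have
jets outside $B$, because $B$ is closed and invariant. They are lc by
induction, and so $G$ is lc at $u$ by Remark~\ref{multi}.

The map $d\ph:A^e\to A^{e+1}$ preserves weights, if an element of degree $b$ in
place $i$ of $A^e$ is given the weight $w_i-b$. The positive weights add up to
$\sum P(w_i)$ in its source and to $\sum P(d_j)$ in its target. Therefore
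\[ \sum_{\nu_i>0}\nu_i\geq\sum_jP(d_j)-\sum_iP(w_i)=D+\kappa\geq D. \]
So either some $\nu_i$ is negative or $\sum\nu_i\geq D$. By Lemma~\ref{flow}
the germ $\ph$ is lc, which completes the induction.

Finally, Theorem~\ref{example} in section~\ref{computations} gives a finite
germ in three variables that is not lc and has $\tau\leq18$. For large $k$ it
is determined by its $k$-jet. The corresponding contact class in $J^k$ must lie
in $B$, and its codimension is at most $17$, hence exactly $17$. \qed

\begin{rem}
Germs of corank one deform only to germs of corank at most one, and all of them
appear in row~1 of the table below. So the same induction shows that the image
of a stable Morin map of codimension one is lc in every dimension.
\end{rem}

\section{Local computations}\label{computations}

The classification of contact classes of small codimension goes back to
Mather~\cite{Ma6}. We have to go a little beyond his nice dimensions, so we
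derive what we need directly.

In Table~\ref{table} the symbol $\epsilon$ stands for $0$ or $1$, and $\mu_l$
is a monomial of degree $l$ for the given weights. The fifth column lists the
degrees $b<\max d_j$ of a monomial basis of $A$. These are all that is needed
to compute $\kappa$.

\begin{table}[ht]
\centering\scriptsize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|l|l|l|l|c}
 & core & $w_i$ & $d_j$ & $b$ & $\kappa$\\ \hline
1 & $(x^l,0)$, $l\geq2$ & $1$ & $l,l$ & $0,1,\dots,l-1$ & $l-1$\\
2 & $(xy,x^p,y^q)$ or & $q,p$ & $p+q,pq,pq$ & $0;\ q,2q,\dots,(p-1)q;$ & $\geq0$\\
  & $(xy,x^p+y^q,0)$, $p,q\geq2$ & & & $p,2p,\dots,(q-1)p$ & \\
3 & $(x^2-y^3,\mu_l,\epsilon\mu_{l+1})$, $6\leq l\leq8$ & $3,2$ & $6,l,l+1$ & $0,2,3,\dots,l-1$ & $11-l$\\
4 & $(x^2,xy^2,y^l)$, $l\geq4$ & $l,2$ & $2l,l+4,2l$ & $0,2,\dots,2l-2;\ l,l+2$ & $6$\\
5 & $(x^2+y^l,xy^2,\epsilon y^{l+1})$, $l\geq4$ & $l,2$ & $2l,l+4,2l+2$ & $0,2,\dots,2l;\ l,l+2$ & $4$\\
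6 & $(x^2,xy^3,y^4)$ & $1,1$ & $2,4,4$ & $0,1,1,2,2,3,3$ & $2$\\
7 & three cubics & $1,1$ & $3,3,3$ & $0,1,1,2,2,2$ & $1$\\
8 & four quadrics & $1,1,1$ & $2,2,2,2$ & $0,1,1,1$ & $1$\\
9 & $(xz,yz,x^2+\alpha z^l,y^2+\beta z^l)$, & $l,l,2$ & $l+2,l+2,2l,2l$ & $0,2,\dots,2l-2;\ l,l$ & $2$\\
  & $l\geq3$, $(\alpha,\beta)\neq(0,0)$ & & & & \\
10 & $(xz,yz-x^2,xy,y^2+z^3)$ & $5,6,4$ & $9,10,11,12$ & $0,4,5,6,8,10$ & $3$\\
11 & $(xz,yz-x^2,xy+z^3,y^2)$ & $4,5,3$ & $7,8,9,10$ & $0,3,4,5,6,8,9$ & $2$\\
12 & $(yz,xy,xz,x^2+y^3+z^3)$ & $3,2,2$ & $4,5,5,6$ & $0,2,2,3,4,4$ & $1$\\
13 & three independent quadrics & $1,1,1$ & $2,2,2,3$ & $0,1,1,1,2,2,2$ & $0$\\
   & and a cubic, possibly zero & & & &
\end{tabular}
\caption{Finite weighted homogeneous cores and their margins.}\label{table}
\end{table}

For the series the last column is obtained as follows.
\begin{itemize}
\item In row 2 we have $2P(pq)=pq(p+q)=D$. Also $P(p+q)\geq P(p)+P(q)$, because
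$P$ is convex and $P(0)=0$.
\item In row 3 we have $P(6)-P(3)-P(2)=10$ and $P(l)+P(l+1)=l^2+1$, while
$D=l(l+1)$.
\item In rows 4 and 5 we have $P(2)=2$, $P(2l)=l^2+3l-2$ and
$P(l+4)-P(l)=2l+12$. In row 4, $D=2l(l+4)$. In row 5, $P(2l+2)=l^2+5l+4$ and
$D=(l+4)(2l+2)$.
\item In row 9 we have $P(2)=2$, $P(2l)=l^2+3l$ and $P(l+2)-P(l)=l+6$, while
$D=2(l+2)^2$.
\end{itemize}
The remaining rows are direct sums of the listed numbers.

\begin{thm}\label{list}
For large $k$ there is a closed algebraic contact invariant set $B\subset J^k$
of codimension at least $17$ with the following property. Every germ with jet
outside $B$ satisfies $\mm^k\subset I$, and is either an immersion or has a
core equivalent to one in Table~\ref{table}.
\end{thm}

\begin{proof}
By Tougeron's theorem that finite determinacy holds in general
(see~\cite{Wa}), for large $k$ we have $\mm^k\subset I$ outside a set of
codimension at least $17$ in $J^k$. So we only consider finite germs. We shall
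discard finitely many further constructible sets of codimension at least $17$
and show that all other germs are in the table. Then $B$ can be taken to be the
Zariski closure of the invariant set of jets for which the conclusion fails.

Corank $e$ has codimension $e(e+1)$, and conditions on the core add to this
number. We discard $e\geq4$. Corank one gives row~1. Let $W$ be the span of the
quadratic parts of the components of the core. We shall often use that, by
Nakayama's lemma, the generators of $I$ may be changed by elements of $\mm I$.

\medskip\noindent\textit{Corank two (codimension $6$).}
If $W$ contains a nondegenerate form, we may assume $\ph_1=xy$. Let $p$ and $q$
be the least orders of elements of $I$ on the two axes. A general element of
$I$ attains both, and together with $xy$ it generates an ideal containing
$x^{p+1}$ and $y^{q+1}$. This leads to row~2. Otherwise $W$ is spanned by a
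square or is zero.

Let $W=\langle x^2\rangle$ (codimension $11$). We arrange that
$\ph_2,\ph_3\in\mm^3$.

Suppose first that $y^3$ occurs in some component. Then we may take
$\ph_1=x^2-y^3$, and $I$ is determined by its image in $\C\{t^2,t^3\}$. If
$l\geq6$ is the least order in this image, the image contains
$t^{l+2}\C\{t\}$. So it is $(t^l,t^{l+1})$ or $(t^l+\lambda t^{l+1})$, and a
substitution $t\mapsto t+ct^2$ removes $\lambda$. The inequality $l\geq9$
imposes three conditions on each of $\ph_2$ and $\ph_3$, so we discard it. What
remains is row~3.

Suppose next that $y^3$ occurs in no component (codimension $14$). By
Weierstrass preparation and division we may assume
\[ \ph_1=x^2+a(y),\qquad \ph_j=xy^2v_j(y)+c_j(y)\quad(j=2,3), \]
where $a,c_2,c_3$ have order at least $4$. If, say, $v_2(0)\neq0$, then a
substitution $x\mapsto x+O(y^2)$ turns $\ph_2$ into a unit times $xy^2$. We get
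$I=(x^2+a(y),xy^2,c(y))$ with new $a$ and $c$ of order at least $4$. If
$\ord c\leq\ord a$, this is row~4. Otherwise it is row~5, since $y^2a$ lies in
the ideal of the first two generators.

The case $v_2(0)=v_3(0)=0$ has codimension $16$. So we may assume that the
quartic parts of $\ph_2$ and $\ph_3$ span $\langle xy^3,y^4\rangle$. Then
$\mm^4\subset I$, and we are in row~6.

Let $W=0$ (codimension $15$). It is two more conditions for the three cubic
parts to be dependent, and also two for them to have a common zero in $\PP^1$.
We discard both cases. Then the cubic parts generate $\mm^4$. For otherwise, by
apolarity, there is a nonzero quartic whose first derivatives lie in the
one-dimensional space orthogonal to the cubic parts. That quartic is a fourth
power, and it gives a common zero. So we are in row~7.

\medskip\noindent\textit{Corank three (codimension $12$).}
The case $\dim W\leq2$ has codimension $20$ and is discarded.

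Let $\dim W=3$ (codimension $15$), and arrange that $\ph_4\in\mm^3$. If $W$ has
no base point in $\PP^2$, then $W\cdot\langle x,y,z\rangle$ is a hyperplane in
the space of cubics. The nets with a base point form an irreducible
hypersurface. The same statement holds for its general member, as the example
$\langle xz-y^2,yz-x^2,xy\rangle$ shows. If the cubic part of $\ph_4$ is
outside this hyperplane, then $\mm^3\subset I$ and we are in row~13. We discard
all other germs for which $W$ has a base point.

It remains to consider a net without base point when the cubic part of $\ph_4$
lies in the hyperplane. Then $I=(\ph_1,\ph_2,\ph_3)$, and $A$ is Gorenstein
with Hilbert function $(1,3,3,1)$. Such an algebra is isomorphic to its
associated graded algebra~\cite{ER}. This is row~13 with zero cubic.

Let $\dim W=4$. The orthogonal space $W^\perp$ is a pencil of quadratic forms
in dual variables $X,Y,Z$, and the base points of $W$ correspond to the squares
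in $W^\perp$. Suppose that there is none. A nonzero cubic with all first
derivatives in $W^\perp$ would be a form in at most two variables, and its
derivatives would span a space containing a square. So there is no such cubic,
$W$ generates $\mm^3$, and we are in row~8.

Now suppose that $W$ has a base point (codimension $14$), so that
\[ W^\perp=\langle Z^2,\ q(X,Y)+Z\ell(X,Y)\rangle \]
with $q$ quadratic and $\ell$ linear. We discard $q=0$, which is three more
conditions. Completing squares, we are left with three cases, of codimensions
$14$, $15$ and $16$ respectively:
\[ W_1=\langle xz,yz,x^2,y^2\rangle,\quad
W_2=\langle xz,yz-x^2,xy,y^2\rangle,\quad
W_3=\langle yz,xy,xz,x^2\rangle. \]
We choose generators $\ph_1,\dots,\ph_4$ with these quadratic parts. The ideals
$(W_1)$ and $(W_2)$ contain every monomial of degree at least $3$ except the
powers of $z$. For $(W_3)$ the exceptions are the powers of $y$ and of $z$.
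Since $\mm I$ contains a power of $\mm$,\begin{itemize}
\item[$(*)$] the terms of degree at least $3$ in the generators may be replaced
by combinations of these exceptional monomials.
\end{itemize}

For $W_1$, by $(*)$ the higher terms are polynomials in $z$. Adding functions
of $z$ of order at least $2$ to $x$ and $y$, we reach
$I=(xz,yz,x^2+a(z),y^2+c(z))$. Here $za$ and $zc$ lie in $\mm I$. So only the
terms of lowest order in the pair $(a,c)$ matter, and we are in row~9.

For $W_2$, let $\alpha$ and $\beta$ be the coefficients of $z^3$ in $\ph_3$ and
$\ph_4$. We discard $\alpha=\beta=0$. Modulo $(W_2)\mm^2+\mm^5$, the elements
$z\ph_3-y\ph_1$ and $z\ph_4-y\ph_2-x\ph_3$ equal $\alpha z^4$ and $\beta z^4$.
Thus $\mm^4\subset\mm I$, and by $(*)$ only the coefficients of $z^3$ matter.
The substitution $x\mapsto x+\lambda y$, $z\mapsto z-\lambda x$ preserves $W_2$
and changes $(\alpha,\beta)$ to $(\alpha-\lambda\beta,\beta)$. So we may assume
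that one of the two is zero. Adding multiples of $z^2$ to $x$ and $y$ removes
$z^3$ from $\ph_1$ and $\ph_2$. After rescaling we are in row~10 or~11.

For $W_3$ the codimension is already $16$, so we may assume that both $y^3$ and
$z^3$ occur in $\ph_4$. The elements $y\ph_4-x\ph_2$ and $z\ph_4-x\ph_3$ show
in the same way that $\mm^4\subset\mm I$. So only the coefficients of $y^3$ and
$z^3$ matter. The substitution $y\mapsto y+\lambda x$, $z\mapsto z+\lambda'x$
preserves $W_3$, and with it we remove $z^3$ from $\ph_2$ and $y^3$ from
$\ph_3$. Adding a combination of $y^2$ and $z^2$ to $x$ removes the other pure
cubes from these two generators. Adding multiples of $z^2$ to $y$ and of $y^2$
to $z$ removes those of $\ph_1$. This is row~12.
\end{proof}

The germ that fails belongs to the last set we discarded in the case
$\dim W=3$. Its local algebra is the Tjurina algebra of the cusp singularity
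$T_{3,3,4}$.

\begin{thm}\label{example}
The germ $\ph=(xz-y^2,\ yz-x^2,\ xy-z^3,\ z^4)$ has $\tau\leq18$ and is not lc.
\end{thm}

\begin{proof}
The first three components are the partial derivatives of
$xyz-x^3/3-y^3/3-z^4/4$, which has Milnor number $9$. Their quotient algebra
has the basis $1,x,y,z,x^2,y^2,z^2,z^3,z^4$. In it $x^3=y^3=xyz=z^4$, and the
other mixed cubic monomials vanish. Omitting $z^4$ we get a basis of $A$.

We first find a versal deformation. The columns of $d\ph$ are
\[ C_1=(z,-2x,y,0),\qquad C_2=(-2y,z,x,0),\qquad C_3=(x,y,-3z^2,4z^3). \]
Let $e_1,\dots,e_4$ be the standard basis of $A^4$. The products $z^2C_1$ and
$z^2C_2$ show that $z^3e_1$ and $z^3e_2$ vanish in $T^1$. Next, the products
\[ xC_3,\quad yC_3,\quad yC_1,\quad xC_2,\quad zC_1,\quad zC_2 \]
show successively that
\[ x^2e_1,\quad y^2e_2,\quad y^2e_3,\quad x^2e_3,\quad z^2e_1,\quad z^2e_2 \]
vanish. In terms of $y^2e_1$, $x^2e_2$ and $z^3e_3$, the products $xC_1$,
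$yC_2$ and $zC_3$ have the coefficients $(1,-2,1)$, $(-2,1,1)$ and $(1,1,-3)$.
These are independent, so those three vectors vanish as well. Finally $C_1$,
$C_2$ and $C_3$ eliminate $ze_1$, $ze_2$ and $ye_2$. Hence the following
deformation with $18$ parameters is versal:
\begin{align*}
F_1&=xz+a(x+b_2)-y^2+\alpha y+c_1,\\
F_2&=yz-ab_1-x^2+\beta x+c_2,\\
F_3&=xy+b_1x+b_2y-p(z),\qquad p(z)=z^3+p_2z^2+p_1z+p_0,\\
H&=z^4+h_0+h_1z+h_2z^2+h_3z^3+h_4x+h_5y+h_6x^2+h_7y^2.
\end{align*}
The terms $ab_2$ and $-ab_1$ amount to a change of the coordinates $c_1$ and
$c_2$. They produce a cancellation in
\begin{align*}
K&:=yF_1-xF_2-aF_3\\
&\phantom{:}=x^3-y^3+\alpha y^2-\beta x^2+c_1y-c_2x+a\,p(z).
\end{align*}

Give $x,y,z$ the weights $4,4,3$, and give the parameters the weights
\[ \begin{array}{c|c|c|c|c|c|c}
a&b_1,b_2,\alpha,\beta&c_1,c_2&p_0,p_1,p_2&h_0,h_1,h_2,h_3&h_4,h_5&h_6,h_7\\
\hline
3&4&8&9,6,3&12,9,6,3&8&4
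\end{array} \]
The ten parameters of the projection $F$ have total weight $53$, and the eight
parameters of the height $H$ have total weight $54$. Both $H$ and $K$ are
homogeneous of degree $12$. The parts of lowest degree in $F_1$ and $F_2$ are
$xz+a(x+b_2)$ and $yz-ab_1$, of degree $7$.

Fix a parameter $u$ with $ab_1b_2\neq0$, and let $u(t)$ be obtained by
multiplying each coordinate by $t$ raised to its weight. We claim that the nine
sheets of the projection over $u(t)$ satisfy
\begin{equation}\label{speed}
x,y=O(t^4),\qquad z=O(t^3)\qquad(t\to0).
\end{equation}

As $a\neq0$, we may replace $F_3$ by $K$. Substitute $(t^4x,t^4y,t^3z)$ for
$(x,y,z)$, and divide $F_1$, $F_2$ and $K$ by $t^7$, $t^7$ and $t^{12}$. The
resulting system is polynomial in $t$, and at $t=0$ it reads
\[ x(z+a)=-ab_2,\qquad yz=ab_1,\qquad K=0. \]
Solve the first two equations for $x$ and $y$. Then $z^3(z+a)^3K$ becomes a
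polynomial in $z$ of degree $9$, with leading coefficient $a$. It does not
vanish at $z=0$ or at $z=-a$, because of the terms $y^3$ and $x^3$ of $K$. So
the limit system has nine isolated solutions, counted with multiplicity.

By conservation of multiplicity these solutions persist and stay bounded for
small $t$. In the original coordinates they give nine zeros of $F$ satisfying
(\ref{speed}). The projection has only nine zeros near the origin, so the claim
follows.

By (\ref{speed}) the height is $O(t^{12})$ on each sheet. The product formula
(\ref{product}) gives $G_\Phi(u(t))=O(t^{108})$. This holds for a dense set of
$u$, so the weighted order of $G_\Phi$ is at least $108$. The weights of the
parameters add up to $53+54=107$. By (L3), the germ $\ph$ is not lc.
\end{proof}

\begin{rem}
The relation between multiple points and singularities of the projection can be
seen directly in this example. Let $\delta$ be the discriminant of the
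projection, and let $du$ be the volume form on its ten parameters. Let all nine
coefficients $h$ of the height vary. The heights $H_1,\dots,H_9$ of the sheets
are linear in $h$ with determinant $\sqrt\delta$, so
\[ \frac{du\wedge dh}{G_\Phi}=\pm\frac{du}{\sqrt\delta}\wedge
\frac{dH_1}{H_1}\wedge\dots\wedge\frac{dH_9}{H_9}. \]
Thus the residue along the ninefold points of the image is $du/\sqrt\delta$,
which involves only the singularities of the projection. By (\ref{speed}) the
weighted order of $\sqrt\delta$ is at least $54$, while the weights in $du$ add
up to $53$.
\end{rem}

\end{document}
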